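\documentclass[onecolumn,amsmath,amssymb,aip,pop]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dr}{\,d^{2}\mathbf{r}}
\newcommand{\dc}{\,ds\,d\theta}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Finite-time collapse of nonradial ion-ion hybrid waves and moving solitons with negative Hamiltonian in two-ion plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the prediction that two-dimensional ion-ion hybrid waves with a negative Hamiltonian $H$ collapse. A virial functional compatible with the potential character of the field is constructed. With it we prove that every field $f(r)e^{im\theta}$ with $H<0$ and plasmon number $N$ becomes singular within a time $CN^{2}/|H|$, for any $m$ and any plasma composition. Collapse is also proved for fields with only an $n$-fold symmetry, dipoles included, in a range of $N$, and this determines the exact collapse threshold for every $n\geq2$. The proofs also cover two-dimensional Langmuir waves. Without symmetry the criterion $H<0$ is shown to be false in general: for a set of values of the vector nonlinearity coefficient of logarithmic density one, there exist moving solitons with $H<0$.
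\end{abstract}

\maketitle

\section{Introduction}

Ionospheric, fusion and dusty plasmas usually contain more than one kind of ions. In a magnetic field, two ion species with different gyrofrequencies $\Omega_{1},\Omega_{2}$ support electrostatic oscillations at the ion-ion hybrid frequency \cite{Buchsbaum},
\begin{equation}
\omega_{ii}^{2}=\Omega_{1}\Omega_{2}\frac{f_{1}\Omega_{2}+f_{2}\Omega_{1}}{f_{1}\Omega_{1}+f_{2}\Omega_{2}}.
\end{equation}
Here $f_{\alpha}=Z_{\alpha}\nu_{\alpha}$, where $Z_{\alpha}$ is the charge number and $\nu_{\alpha}$ is the ratio of the ion and electron densities, so that $f_{1}+f_{2}=1$.

A two-dimensional (2D) nonlinear theory of these waves was developed by Lashkin \cite{Lashkin}. For a static density response and without second harmonics, the envelope of the potential obeys
\begin{equation}
i\Delta\psi_{t}+\Delta^{2}\psi+\nabla\cdot(|\nabla\psi|^{2}\nabla\psi)+c_{1}\{\{\psi,\psi^{*}\},\psi\}+ic_{2}\{|\nabla\psi|^{2},\psi\}+ic_{3}\nabla\cdot(\{\psi,\psi^{*}\}\nabla\psi)=0,
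\label{source}
\end{equation}
where $\{f,g\}=f_{x}g_{y}-f_{y}g_{x}$. Since the Hamiltonian $H$ vanishes on standing solutions, it was inferred in Ref.~\cite{Lashkin} that $H<0$ leads to collapse. A proof was left open there, as was the corresponding problem for Langmuir waves in arbitrary geometry.

For the scalar nonlinear Schr\"odinger (NLS) equation the criterion $H<0$ follows from the virial theorem \cite{VPT,Glassey,OT}, and it has recently been proved without any assumption of symmetry or finite variance \cite{XLiu}. These proofs use the fact that the plasmon flux is proportional to the momentum density. In Eq.~(\ref{source}) the flux has an additional nonlinear and nonlocal part. That part drops out for radial fields, which is the setting of Zakharov's argument for Langmuir waves \cite{Zakharov}; the Cauchy problem and cases of blow-up for the Langmuir equation were treated by Colin \cite{Colin}. Radial fields, however, do not feel the vector nonlinearities at all. Moreover, ground states of vector NLS equations need not be radial \cite{CW}, and simulated cavitons are typically dipoles \cite{Robinson}. Nguyen and Dinh recently showed how to dispense with the variance by closing a Riccati inequality for a localized virial \cite{ND1,ND2}. Those results, like the recent one for the scalar Zakharov system \cite{JLiu}, concern radial solutions. We know of no proof of finite-time collapse for nonradial solutions of Eq.~(\ref{source}) or of its Langmuir limit.

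In this paper we give such a proof for fields with continuous or discrete rotational symmetry, and show that the symmetry assumption cannot simply be dropped. The Riccati step is taken from Ref.~\cite{ND1}. The new elements are a virial functional that avoids the long-range interaction inherent in potential fields, the treatment of discrete symmetry, and solitons of negative effective mass.

Section II fixes the model, and Sec.~III contains the virial inequality. Collapse is proved in Sec.~IV. Solitons with $H<0$ are constructed in Sec.~V, and Sec.~VI lists what remains open.

\section{Model equations}

\subsection{Coefficients of the vector nonlinearities}

The Hamiltonian given in Ref.~\cite{Lashkin} generates Eq.~(\ref{source}) only if $c_{3}=-c_{2}$. For the coefficients printed there, $c_{2}+c_{3}$ is proportional to $T_{2}/Z_{2}-T_{1}/Z_{1}$, where $T_{\alpha}$ are the ion temperatures. We therefore first recompute them.

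By quasineutrality, each ion in a slow density perturbation is accompanied by $Z_{\alpha}$ electrons, which drift with the velocity $-(c/B_{0})\nabla\varphi\times\hat{\mathbf z}$. Adding this drift to the cold ion response, we find the high-frequency current per ion and the corresponding ponderomotive potential,
\begin{equation}
\mathbf j_{\alpha}=\frac{i\omega_{ii}e_{\alpha}^{2}(\nabla\varphi+i\sigma_{\alpha}\nabla\varphi\times\hat{\mathbf z})}{m_{\alpha}(\Omega_{\alpha}^{2}-\omega_{ii}^{2})},\qquad
U_{\alpha}=-\frac{e_{\alpha}^{2}\mathcal N_{\alpha}}{4m_{\alpha}(\Omega_{\alpha}^{2}-\omega_{ii}^{2})},
\end{equation}
where $\sigma_{\alpha}=\omega_{ii}/\Omega_{\alpha}$ and $\mathcal N_{\alpha}=|\nabla\varphi|^{2}+i\sigma_{\alpha}\{\varphi^{*},\varphi\}$. In Ref.~\cite{Lashkin} the electron drift is absent from the current and enters $U_{\alpha}$ with the opposite sign.

The relative density perturbations $h_{\alpha}$ satisfy the static balance $T_{\alpha}h_{\alpha}+Z_{\alpha}T_{e}(f_{1}h_{1}+f_{2}h_{2})=-U_{\alpha}$. The two ion susceptibilities $\omega_{p\alpha}^{2}/(\Omega_{\alpha}^{2}-\omega_{ii}^{2})$ are opposite, and so, up to a common factor,
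\[
h_{1}\propto\nu_{2}T_{2}\mathcal N_{1}+f_{2}T_{e}(f_{2}\mathcal N_{1}+f_{1}\mathcal N_{2}),\qquad
-h_{2}\propto\nu_{1}T_{1}\mathcal N_{2}+f_{1}T_{e}(f_{2}\mathcal N_{1}+f_{1}\mathcal N_{2}).
\]
The divergence of the nonlinear current is proportional to $\nabla\cdot[(h_{1}-h_{2})\nabla\varphi]+i\{\sigma_{1}h_{1}-\sigma_{2}h_{2},\varphi\}$. In the dimensionless variables of Ref.~\cite{Lashkin} this gives
\begin{equation}
i\Delta\psi_{t}+\Delta^{2}\psi+\nabla\cdot[(I+\mu S)\nabla\psi]+i\{\mu I+\kappa S,\psi\}=0,\qquad I=|\nabla\psi|^{2},\quad S=i\{\psi^{*},\psi\},
\label{main}
\end{equation}
where, with $\bar\sigma=f_{2}\sigma_{1}+f_{1}\sigma_{2}$,
\begin{equation}
\mu=\frac{\nu_{2}T_{2}\sigma_{1}+\nu_{1}T_{1}\sigma_{2}+T_{e}\bar\sigma}{\nu_{2}T_{2}+\nu_{1}T_{1}+T_{e}},\qquad
\kappa=\frac{\nu_{2}T_{2}\sigma_{1}^{2}+\nu_{1}T_{1}\sigma_{2}^{2}+T_{e}\bar\sigma^{2}}{\nu_{2}T_{2}+\nu_{1}T_{1}+T_{e}}.
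\label{coef}
\end{equation}
These are a mean and a mean square, so that $\mu>0$ and $\kappa\geq\mu^{2}$.

Equation (\ref{main}) is Eq.~(\ref{source}) with $c_{1}=\kappa$ and $c_{2}=-c_{3}=\mu$. Unless stated otherwise, $\mu$ and $\kappa$ below are arbitrary real numbers, so the analysis does not depend on Eq.~(\ref{coef}). Langmuir waves correspond to $\mu=\kappa=0$. The letter $C$ denotes constants depending only on $\mu$ and $\kappa$.

\subsection{Integrals of motion and thresholds}

For $\E=\nabla\psi$, Eq.~(\ref{main}) reads
\begin{equation}
i\E_{t}+\Delta\E+\Pi\mathbf F=0,\qquad \mathbf F=(I+\mu S)\E+i(\mu I+\kappa S)\E\times\hat{\mathbf z},
\label{vector}
\end{equation}
where $\Pi=\nabla\Delta^{-1}\nabla\cdot$ is the projector onto potential fields. The plasmon number and the Hamiltonian are
\begin{equation}
N=\int|\E|^{2}\dr,\qquad H=K-\frac12\int W\dr,\qquad K=\int|\Delta\psi|^{2}\dr,\qquad W=I^{2}+2\mu IS+\kappa S^{2},
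\end{equation}
and $\delta W=4\RE(\mathbf F^{*}\cdot\delta\E)$. We work in the space $X$ of potentials, taken modulo constants, with finite norm $\|\psi\|^{2}=N+K$. In other words, $\E$ lies in the Sobolev space $\mathsf H^{1}$.

The projector $\Pi$ commutes with derivatives and is bounded in $L^{p}$, $1<p<\infty$, so the local theory of the cubic NLS equation applies unchanged \cite{Cazenave,Colin}. Each initial field in $X$ defines a unique solution, which depends continuously on the data, conserves $N$ and $H$, and retains the regularity $\E\in\mathsf H^{2}$ if it has it initially. At a finite endpoint of the maximal interval of existence $K\to\infty$, and this is what we call collapse. We denote by $t_{*}$ the length of that interval, past and future together.

For an integer $n\geq2$, let $X_{n,m}$ consist of the fields with
\begin{equation}
\psi(r,\theta+2\pi/n)=e^{2\pi im/n}\psi(r,\theta).
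\end{equation}
Dipoles, $\psi(-\rr)=-\psi(\rr)$, form the class $X_{2,1}$. A vortex field $f(r)e^{im\theta}$ belongs to $X_{n,m}$ for all $n$. By uniqueness, these classes are preserved in time. Following Weinstein \cite{Weinstein}, we define
\begin{equation}
\frac{1}{2N_{n,m}}=\sup_{X_{n,m}}\frac{\int W\dr}{4NK}=\sup_{X_{n,m}}\frac{\int W\dr}{\|\psi\|^{4}},
\label{thr}
\end{equation}
where the two suprema agree by scaling. The same formula over all of $X$ defines $N_{c}$, and $0<N_{c}\leq N_{n,m}$ by the Gagliardo--Nirenberg inequality $\int|\E|^{4}\dr\leq CNK$. In $X_{n,m}$ we have
\begin{equation}
H\geq K(1-N/N_{n,m}),
\label{lower}
\end{equation}
and likewise in $X$ with $N_{c}$. Hence there is no collapse in $X_{n,m}$ for $N<N_{n,m}$, whereas fields with $H<0$ exist for every $N>N_{n,m}$.

\section{Virial inequality}

No symmetry is assumed in this section. We need a truncation of the dilation $\rr\cdot\nabla$ that is anti-Hermitian in the product $(\phi,\psi)=\int\nabla\phi^{*}\cdot\nabla\psi\dr$. The anti-Hermitian part of an ordinary cutoff contains $\Delta^{-1}$ and couples the collapsing core to the distant field. We avoid this by inverting the Laplacian only locally in $\ln r$.

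\subsection{The functional}

On the cylinder with coordinates $s=\ln r$ and $\theta$, put $\partial=(\partial_{s},\partial_{\theta})$ and
\[
A=-\partial_{s}^{2}-\partial_{\theta}^{2}=-r^{2}\Delta,\qquad q=A\psi,\qquad w=\frac{r^{2}}{1+r^{2}},\qquad a=1-w=e^{-2s}w .
\]
In this section a prime means $d/ds$. We have $w'=2wa$, all derivatives of $w$ are $O(w)$, and
\begin{equation}
(\phi,\psi)=\int\partial\phi^{*}\cdot\partial\psi\dc,\qquad K_{w}\equiv\int w|\Delta\psi|^{2}\dr=\int a|q|^{2}\dc .
\end{equation}

Let $\Gamma$ be the convolution on the cylinder with $-(4\pi)^{-1}\ln(s^{2}+\theta^{2})$ multiplied by a smooth even cutoff, equal to one near the origin and supported in $s^{2}+\theta^{2}<1$. Then
\begin{equation}
A\Gamma=\Gamma A=1-\eta,
\label{param}
\end{equation}
where $\eta$ is the convolution with a smooth, real, even kernel supported in the same disk.

The operators $\partial^{k}\Gamma$ with $k\leq2$ and all $\partial^{k}\eta$ are bounded in $L^{p}$, $1<p<\infty$, by the Young and Calder\'on--Zygmund inequalities. They remain bounded with any weight $b(s)>0$ such that $|b'|\leq Cb$. To see this, cut the cylinder into strips of unit width: the kernels couple only neighboring strips, on which $b$ varies by a bounded factor. All weights used below are products of powers of $w$ and $a$ and are of this kind.

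We now define
\begin{equation}
G_{w}=\tfrac12(w\,\partial_{s}\Gamma+\Gamma\partial_{s}\,w),\qquad \chi=G_{w}q,\qquad D\psi=\psi_{s}-\chi,\qquad J=\IM(\psi,D\psi).
\end{equation}
Take first $\psi$ smooth and compactly supported in the plane. Then $\chi$ vanishes for large $s$ and is $O(e^{4s})$ with all derivatives as $s\to-\infty$, so no boundary terms arise below. Since $(\phi,\chi)=\int(A\phi)^{*}G_{w}A\psi\dc$ and $G_{w}$ is anti-Hermitian in $L^{2}$, the operator $D$ is anti-Hermitian in the product $(\cdot,\cdot)$.

Using $w=1-a$ and Eq.~(\ref{param}), one can also write $D\psi=\eta\psi_{s}+G_{a}q$. Therefore
\begin{equation}
(D\psi,D\psi)\leq CN+C\int a^{2}|q|^{2}\dc\leq C(N+K_{w}),\qquad J^{2}\leq\tfrac12C_{0}N(N+K_{w}),
\label{Jbound}
\end{equation}
with an absolute constant $C_{0}$. By density, $D$ and $J$ extend continuously to $X$.

\subsection{The time derivative}

For a solution with $\E\in\mathsf H^{2}$, Eq.~(\ref{vector}) gives
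\begin{equation}
\frac{dJ}{dt}=2\,\IM(\psi_{t},D\psi)=-2\,\RE\int(\Delta\E+\mathbf F)^{*}\cdot\nabla D\psi\dr .
\end{equation}
The projector has disappeared because $\nabla D\psi$ is potential. The right-hand side is continuous in $\E\in\mathsf H^{2}$, so it suffices to estimate it for smooth compactly supported $\psi$. It equals the variation of $H$ in the direction $D\psi$. The dilation $\psi_{s}$ contributes $2H$, because $\psi(\lambda\rr)$ has the Hamiltonian $\lambda^{2}H$. Thus
\begin{equation}
\frac{dJ}{dt}=2H-2\,\RE\int e^{-2s}q^{*}A\chi\dc+2\,\RE\int\mathbf F^{*}\cdot\nabla\chi\dr .
\label{dJ}
\end{equation}
The identity $\partial_{s}(wA\psi)=A(w\psi_{s})+\partial_{s}(w'\psi_{s})-\partial_{\theta}(w'\psi_{\theta})$ and Eq.~(\ref{param}) yield
\begin{equation}
\chi=w\psi_{s}+\chi_{1},\qquad 2\chi_{1}=\Gamma[\partial_{s}(w'\psi_{s})-\partial_{\theta}(w'\psi_{\theta})]-w\,\eta\psi_{s}-\eta(w\psi_{s}).
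\label{chi}
\end{equation}

Consider the dispersive term in Eq.~(\ref{dJ}). Applying $A$ to Eq.~(\ref{chi}), we get
\begin{equation}
A\chi=(wq_{s}+\tfrac12w'q)-w'\psi_{ss}+\varrho .
\end{equation}
The remainder $\varrho$ consists of $-w''\psi_{s}/2$ and of terms containing $\eta$. In the latter, all derivatives of $\psi$ beyond the first can be moved onto the kernel or the weight. Hence $\int aw^{-2}|\varrho|^{2}\dc\leq C\int a|\partial\psi|^{2}\dc\leq CN$. Integration by parts and the Schwarz inequality give, for the three pieces,
\begin{gather*}
2\,\RE\int e^{-2s}q^{*}(wq_{s}+\tfrac12w'q)\dc=\int(2a^{2}-a')|q|^{2}\dc=2K_{w},\\
-2\,\RE\int e^{-2s}w'q^{*}\psi_{ss}\dc=\int\left[4a^{2}(|\psi_{ss}|^{2}+|\psi_{s\theta}|^{2})-2(a^{2})''|\psi_{\theta}|^{2}\right]\dc\geq-CN,\\
2\int e^{-2s}|q||\varrho|\dc\leq C(NK_{w})^{1/2}\leq K_{w}+CN .
\end{gather*}

In the nonlinear term we write $w\psi_{s}=\mathbf Y\cdot\nabla\psi$ with $\mathbf Y=w\rr$, so that $|\nabla\mathbf Y|\leq Cw$. Then
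\[
2\,\RE\int\mathbf F^{*}\cdot\nabla(w\psi_{s})\dr=\int\left[-\tfrac12W\,\nabla\cdot\mathbf Y+2\,\RE(F_{k}^{*}E_{j})\nabla_{k}Y_{j}\right]\dr\leq C\int w|\E|^{4}\dr .
\]
For $\chi_{1}$ we use the H\"older inequality and the weighted $L^{4}$ bounds in Eq.~(\ref{chi}),
\[
\int|\mathbf F||\nabla\chi_{1}|\dr\leq C\left(\int a|\partial\psi|^{4}\dc\right)^{3/4}\left(\int\frac{a}{w^{4}}|\partial\chi_{1}|^{4}\dc\right)^{1/4}\leq C\int a|\partial\psi|^{4}\dc=C\int w|\E|^{4}\dr .
\]
Collecting these estimates, we arrive at
\begin{equation}
\frac{dJ}{dt}\leq2H-K_{w}+CN+C\int w|\E|^{4}\dr .
\label{virial}
\end{equation}
All the functionals here are continuous in $X$. By continuous dependence on the data, the time-integrated form of Eq.~(\ref{virial}) holds for every solution in $X$, and it is understood in this sense below.

\section{Collapse of nonradial ion-ion hybrid waves}

Let $\psi\in X_{n,m}$ and $H<0$. Divide an annulus $\rho<r<2\rho$ containing $N_{\rho}$ plasmons into $n$ equal sectors, and each sector into $n$ radial layers. Every cell is uniformly comparable to a square of side $\rho/n$, and by symmetry it contains at most $N_{\rho}/n$ plasmons. The Gagliardo--Nirenberg inequality in a cell therefore gives
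\[
\int_{\rm cell}|\E|^{4}\dr\leq\frac{CN_{\rho}}{n}\int_{\rm cell}\left(|\nabla\E|^{2}+\frac{n^{2}}{\rho^{2}}|\E|^{2}\right)\dr .
\]
We multiply by $w(\rho)\leq\rho^{2}$ and sum over the cells and over the dyadic annuli that fill the region $r>r_{0}$. For $r<r_{0}$ we use $w\leq r_{0}^{2}$. Note also that $\int w|\nabla\E|^{2}\dr\leq K_{w}+CN$, which follows from the identity $|\nabla\E|^{2}-|\Delta\psi|^{2}=\Delta|\E|^{2}-\nabla_{j}\nabla_{k}(E_{j}^{*}E_{k})$. The result is
\begin{equation}
\int w|\E|^{4}\dr\leq\frac{CN_{\rm ext}}{n}(K_{w}+N)+CnN^{2}+Cr_{0}^{2}NK,\qquad N_{\rm ext}=\int_{r>r_{0}}|\E|^{2}\dr .
\label{GN}
\end{equation}

Equations (\ref{virial}) and (\ref{GN}) show that there is a number $\delta>0$, depending only on $\mu$ and $\kappa$, with the following property. If for some fixed $\Lambda\geq0$ and at all times
\begin{equation}
N_{\rm ext}\leq n\delta\quad\text{for}\quad r_{0}=\Lambda K^{-1/2},
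\label{cond}
\end{equation}
then
\begin{equation}
\frac{dJ}{dt}\leq2H-\frac{K_{w}+N}{2}+C_{1},\qquad C_{1}=C(N+nN^{2}+\Lambda^{2}N).
\end{equation}
The scaling $\psi\to\psi(\lambda\rr,\lambda^{2}t)$ leaves Eq.~(\ref{main}), $N$, the product $t_{*}|H|$ and condition (\ref{cond}) unchanged. We may thus take $H=-C_{1}$, and Eq.~(\ref{Jbound}) gives
\begin{equation}
\frac{dJ}{dt}\leq-C_{1}-\frac{J^{2}}{C_{0}N}.
\end{equation}
The continuous function $\arctan[J/(C_{0}C_{1}N)^{1/2}]$ then decreases at a rate of at least $(C_{1}/C_{0}N)^{1/2}$, while its total change cannot exceed $\pi$. Consequently
\begin{equation}
t_{*}\leq\frac{\pi(C_{0}C_{1}N)^{1/2}}{|H|}.
\label{life}
\end{equation}
It remains to verify condition (\ref{cond}).

\subsection{Vortex fields}

If $N\leq n\delta$, condition (\ref{cond}) holds with $\Lambda=0$. For a vortex field $n$ is at our disposal, and we choose the least integer $n\geq\max(2,N/\delta)$. Since $H<0$ implies $N>N_{c}$, we have $C_{1}\leq CN^{3}$. This proves the first result.

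\emph{Every solution of Eq.~(\ref{main}) with initial field $f(r)e^{im\theta}\in X$ and $H<0$ collapses in both time directions, and}
\begin{equation}
t_{*}\leq CN^{2}/|H| .
\label{res1}
\end{equation}
The constant does not depend on $m$ or on the shape and width of the packet, and the variance need not be finite.

\subsection{Dipole and multipole fields}

For fixed $n$ we show that a definite number of plasmons must sit at the center. We use the profile decomposition of Ref.~\cite{HK}, whose proof is the same for vector fields. It states that a bounded sequence in $\mathsf H^{1}$ has a subsequence of the form
\[
\E_{j}=\sum_{l\leq l_{0}}\mathbf U^{l}(\rr-\rr_{j}^{l})+\mathbf e_{j}^{l_{0}} .
\]
Here $\mathbf U^{l}$ is the weak limit of $\E_{j}(\rr+\rr_{j}^{l})$, different centers separate as $j\to\infty$, and $\limsup_{j}\|\mathbf e_{j}^{l_{0}}\|_{L^{4}}\to0$ as $l_{0}\to\infty$. The squared $L^{2}$ norms of the field and of its gradient are asymptotically additive. In our case the profiles are potential, being weak limits of potential fields, and along a subsequence
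\begin{equation}
\sum_{l}N(\mathbf U^{l})\leq\lim N(\E_{j}),\qquad\sum_{l}K(\mathbf U^{l})\leq\lim K(\E_{j}),\qquad\sum_{l}\int W(\mathbf U^{l})\dr=\lim\int W(\E_{j})\dr .
\label{prof}
\end{equation}

Fix $N<nN_{c}$ and $\epsilon>0$. We claim that for some $\Lambda$, every field in $X_{n,m}$ with this $N$ and with $H<0$ satisfies
\begin{equation}
\int_{r<\Lambda K^{-1/2}}|\E|^{2}\dr\geq N_{n,m}-\epsilon .
\label{core}
\end{equation}
Otherwise, after scaling, there are such fields $\E_{j}$ with $K=1$ and fewer than $N_{n,m}-\epsilon$ plasmons in the disk $r<j$. Since $\int W(\E_{j})\dr>2$, Eq.~(\ref{prof}) shows that some nonzero profile $\mathbf U$ has $H\leq0$, and hence $N(\mathbf U)\geq N_{c}$.

If the centers of this profile were unbounded, their $n$ rotated images would separate along a subsequence. This would give $N\geq nN_{c}$, which is excluded. So the centers are bounded, and a translate of $\mathbf U$ is a weak limit of a subsequence of $\E_{j}$ itself. This limit lies in $X_{n,m}$, has $H\leq0$, and contains at most $N_{n,m}-\epsilon$ plasmons. That contradicts Eq.~(\ref{lower}), and the claim follows.

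With $\epsilon=N_{n,m}+n\delta-N$, Eq.~(\ref{core}) is exactly condition (\ref{cond}). We obtain the second result.

\emph{Every solution in $X_{n,m}$, $n\geq2$, with}
\begin{equation}
H<0,\qquad N<\min(nN_{c},\,N_{n,m}+n\delta)
\label{res2}
\end{equation}
\emph{collapses in both time directions, and $t_{*}|H|$ is bounded by a constant depending only on $N,n,m,\mu,\kappa$.}

The collapse is strong. By Eq.~(\ref{core}), the lower limit at the collapse time of the number of plasmons in any disk about the origin is at least $N_{n,m}$.

\subsection{Exact threshold}

Conditions (\ref{res2}) can be met if and only if $N_{n,m}<nN_{c}$. We now show that for $\kappa\geq\mu^{2}$, which includes every two-ion plasma and the Langmuir case,
\begin{equation}
N_{n}\equiv\min_{m}N_{n,m}<nN_{c}\quad\text{for every }n\geq2 .
\label{strict}
\end{equation}
First, the supremum defining $N_{c}$ is attained. For a maximizing sequence of unit norm, Eq.~(\ref{prof}) shows that the squared norms $d_{l}$ of the profiles obey $\sum d_{l}\leq1\leq\sum d_{l}^{2}$. Thus there is a single profile $\nabla U$, which has $\|U\|=1$ and is a maximizer.

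Write $W=|\mathbf Q|^{2}$, where $\mathbf Q(\psi)=(I+\mu S,\sqrt{\kappa-\mu^{2}}\,S)$. The integral of the Jacobian $S$ vanishes, so $\int\mathbf Q\dr=(N,0)$. Let $O$ be the rotation by $2\pi/n$, and set
\[
U_{j}(\rr)=U(O^{j}\rr-\mathbf y),\qquad\psi_{m}=\sum_{j=0}^{n-1}e^{-2\pi ijm/n}U_{j}\in X_{n,m}.
\]
Both $\mathbf Q$ and the squared norm are Hermitian forms. Averaging over $m$ therefore removes the cross terms:
\[
\frac1n\sum_{m}\mathbf Q(\psi_{m})=\sum_{j}\mathbf Q(U_{j})\equiv\mathbf V,\qquad\frac1n\sum_{m}\|\psi_{m}\|^{2}=n .
\]
The triangle inequality and Eq.~(\ref{thr}) give $\int|\mathbf V|^{2}\dr\leq n^{2}/(2N_{n})$. On the other hand,
\[
\int|\mathbf V|^{2}\dr=\frac{n}{2N_{c}}+\sum_{j\neq k}\int\mathbf Q(U_{j})\cdot\mathbf Q(U_{k})\dr .
\]
The integral of the last sum over $\mathbf y$ equals $\sum_{j\neq k}N(U)^{2}/|\det(O^{j}-O^{k})|>0$. The sum is thus positive for some $\mathbf y$, which proves Eq.~(\ref{strict}) and the third result.

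\emph{For $\kappa\geq\mu^{2}$ and each $n\geq2$, the number $N_{n}$ is the exact threshold of finite-time collapse for $n$-fold symmetric fields. No such field with $N<N_{n}$ collapses. For every $N$ in an interval immediately above $N_{n}$, such fields with $H<0$ exist, and all of them collapse.}

\section{Moving 2D solitons with negative Hamiltonian}

We now drop the symmetry, fix $\mu\neq0$, and treat $\kappa$ as a parameter. The constants $C$ in this section do not depend on $\kappa$.

A soliton $\psi=e^{it}U(x-vt,y)$ is a critical point in $X$ of
\begin{equation}
\Phi_{v}=H+N-vP,\qquad P=\IM\int\E^{*}\cdot\partial_{x}\E\dr .
\end{equation}
Under $U\to U(\lambda\rr)$, the quantities $H$, $N$ and $P$ are multiplied by $\lambda^{2}$, $1$ and $\lambda$. Hence on a soliton
\begin{equation}
H=vP/2 .
\label{Poh}
\end{equation}
To justify this, note that $\nabla U\in\mathsf H^{2}$ by elliptic regularity. One may then vary $\Phi_{v}$ along $\zeta(r/\ell)\,\rr\cdot\nabla U$ with a smooth cutoff $\zeta$, integrate by parts, and let $\ell\to\infty$. According to Eq.~(\ref{Poh}), we need a soliton whose momentum is opposite to its velocity.

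\subsection{Slowly moving solitons}

Let $R(r)$ be the positive solution of
\begin{equation}
R''+R'/r-R/r^{2}-R+R^{3}=0
\label{R}
\end{equation}
that minimizes $\int(R'^{2}+R^{2}/r^{2}+R^{2})r\,dr$ at fixed $\int R^{4}r\,dr$. This is the profile of the NLS vortex of unit charge \cite{Mizumachi}. It satisfies $R=cr+O(r^{3})$ with $c>0$ at the origin, while $R\propto r^{-1/2}e^{-r}$ and $R'/R\to-1$ at infinity.

The real radial potential $\Psi$ with $\Psi'=R$ is a critical point of $\Phi_{0}$ for all $\mu$ and $\kappa$. Put $U=\Psi+u$ with $u=f+ig$, and regard $X$ as a real Hilbert space of pairs $(f,g)$ with product $\langle\cdot,\cdot\rangle$. We have
\[
I=R^{2}+2Rf_{r}+|\nabla u|^{2},\qquad S=-2Rg_{\theta}/r-2\{f,g\}.
\]
After an integration by parts, the quadratic part of $\Phi_{0}$ is $\langle u,(L-\kappa B)u\rangle$ and the linear part of $P$ is $\langle h,u\rangle$, where
\begin{gather}
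\langle u,Lu\rangle=\|u\|^{2}-\int R^{2}(|\nabla u|^{2}+2f_{r}^{2})\dr+4\mu\int R^{3}\left(\frac fR\right)_{r}\frac{g_{\theta}}{r}\dr,\label{L}\\
\langle u,Bu\rangle=2\int\frac{R^{2}g_{\theta}^{2}}{r^{2}}\dr,\qquad\langle h,u\rangle=2\int(R-R^{3})\,g\cos\theta\dr .\label{Bh}
\end{gather}
Since $R$ decays, $L-1$ and $B\geq0$ are compact and self-adjoint. Both preserve the subspace of radial fields and the subspace of fields with zero angular mean.

On radial fields, $L-\kappa B$ reduces to the operators $L_{3}$ acting on $f_{r}$ and $L_{1}$ acting on $g_{r}$, where $L_{k}=-\partial_{r}^{2}-r^{-1}\partial_{r}+r^{-2}+1-kR^{2}$. The kernel of $L_{1}$ is spanned by $R$, and that of $L_{3}$ is trivial (see the Appendix). The only radial zero mode is thus $i\Psi$.

The translation modes $\Psi_{x},\Psi_{y}$ are annihilated by both $L$ and $B$. Let $X'$ be their orthogonal complement among the fields of zero angular mean. Then $h\in X'$. We complexify $X'$ and suppose that $(L-\kappa B)u=0$ with $\IM\kappa\neq0$. The imaginary part of the product with $u$ gives $\langle u,Bu\rangle=0$, so $g=0$. Variation of Eq.~(\ref{L}) with respect to $g$ then gives $(f/R)_{r}=0$, because $\mu\neq0$. Thus each angular harmonic of $f$ is a multiple of $Re^{ik\theta}$. Near the origin $\Delta(Re^{ik\theta})\simeq c(1-k^{2})e^{ik\theta}/r$, which is square integrable only for $k=\pm1$. These are the translation modes, and so $u=0$.

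By the analytic Fredholm theorem, $(L-\kappa B)^{-1}$ on $X'$ is therefore meromorphic in $\kappa$, with a discrete set of real poles. For any other real $\kappa$, the kernel in $X$ is spanned by $i\Psi,\Psi_{x},\Psi_{y}$.

For such $\kappa$ and small $v$, the implicit function theorem gives $u(v)$, orthogonal to the kernel, for which the gradient of $\Phi_{v}$ at $U=\Psi+u$ is a combination of the three zero modes. Again $\nabla U\in\mathsf H^{2}$. By the phase and translation invariance of $\Phi_{v}$, this gradient is orthogonal to $iU,U_{x},U_{y}$. The matrix of products of these vectors with the zero modes tends to a nonsingular Gram matrix as $v\to0$. Hence the gradient vanishes and $U$ is an exact soliton. Since $u=\frac v2(L-\kappa B)^{-1}h+O(v^{2})$, Eq.~(\ref{Poh}) gives
\begin{equation}
P=Mv+O(v^{2}),\qquad H=\frac{Mv^{2}}{2}+O(v^{3}),\qquad M(\kappa)=\tfrac12\langle h,(L-\kappa B)^{-1}h\rangle .
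\label{mass}
\end{equation}

\subsection{Sign of the effective mass}

For $\IM\kappa>0$, let $z=(f,g)=(L-\kappa B)^{-1}h$. Then
\begin{equation}
2\,\IM M=\langle z,Bz\rangle\,\IM\kappa\geq0 .
\label{ImM}
\end{equation}
Equality would require $g=0$, and the equation for $z$ would give
\[
\mu\,(f_{r}-fR'/R)/r=-(1-R^{2})\sin\theta/R .
\]
The left-hand side is square integrable over $r>1$, because $f$ has zero angular mean and $\nabla f\in L^{2}$. The right-hand side grows exponentially. Hence $\IM M>0$ throughout the upper half-plane.

Next we estimate $M(ik)$ for $k\geq2$. By Eq.~(\ref{ImM}), $\langle z,Bz\rangle\leq2|M|/k\leq C\|z\|/k$. The relation $z=(L-iB)^{-1}[h+i(k-1)Bz]$ then gives $\|z\|\leq C+C(k\|z\|)^{1/2}$, so that $\|z\|\leq Ck$. We split the integral for $\langle h,z\rangle$ in Eq.~(\ref{Bh}) at $r=\ell$ and use $\int|g|^{2}d\theta\leq\int|g_{\theta}|^{2}d\theta$ to obtain
\[
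|M|\leq C\ell^{2}\langle z,Bz\rangle^{1/2}+Ce^{-\ell/2}\|z\|\leq C\ell^{2}(|M|/k)^{1/2}+Cke^{-\ell/2}.
\]
The choice $\ell=4\ln k$ yields
\begin{equation}
|M(ik)|\leq C(\ln k)^{4}/k .
\label{decay}
\end{equation}

Let $\mathcal K$ be the open set of real $\kappa$ that are not poles of $(L-\kappa B)^{-1}$ and satisfy $M(\kappa)<0$. An analytic function with positive imaginary part in the upper half-plane has the exponential representation \cite{AD}
\[
\ln M(\kappa)=c_{0}+\int_{-\infty}^{\infty}\left(\frac{1}{\tau-\kappa}-\frac{\tau}{1+\tau^{2}}\right)\xi(\tau)\,d\tau,\qquad\xi(\tau)=\frac1\pi\arg M(\tau+i0),
\]
with real $c_{0}$. Our $M$ is real on the real axis, so $\xi$ is the indicator function of $\mathcal K$ almost everywhere. The real part at $\kappa=ik$ reads
\[
\ln|M(ik)|=c_{0}-\int_{\mathcal K}\gamma\,d\tau,\qquad\gamma(\tau)=\frac{\tau}{1+\tau^{2}}-\frac{\tau}{k^{2}+\tau^{2}} .
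\]
The function $\gamma$ has the sign of $\tau$, its integral over $\tau>0$ is $\ln k$, and $\gamma\geq\tau^{-1}-\tau^{-3}-\tau k^{-2}$ on $[1,k]$. Hence $\ln|M(ik)|\geq-\ln k+\int_{[1,k]\setminus\mathcal K}d\tau/\tau-C$, and comparison with Eq.~(\ref{decay}) gives
\begin{equation}
\int_{[1,k]\setminus\mathcal K}\frac{d\kappa}{\kappa}\leq4\ln\ln k+C .
\label{res4}
\end{equation}
The same integral over all of $[1,k]$ is $\ln k$. Together with Eq.~(\ref{mass}), this proves the fourth result.

\emph{For every $\mu\neq0$ there is an open set $\mathcal K$ of values of $\kappa$, of logarithmic density one in the sense of Eq.~(\ref{res4}), with the following property. For each $\kappa\in\mathcal K$ and every sufficiently small $v\neq0$, Eq.~(\ref{main}) has a soliton in $X$ with velocity $v$ and $H<0$.}

These solutions never collapse, although as $v\to0$ they come arbitrarily close in $X$ to a radial field.

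Large $\kappa$ at fixed $\mu$ is compatible with Eq.~(\ref{coef}). For $T_{1}/Z_{1}=T_{2}/Z_{2}=T$ and $\beta=\Omega_{1}/\Omega_{2}$, one finds
\[
\mu^{2}=1+f_{1}f_{2}\frac{(\beta-1)^{2}}{\beta},\qquad\kappa=\mu^{2}+\frac{T(\mu^{2}-1)}{T+T_{e}}\,\frac{f_{1}+f_{2}\beta}{f_{1}\beta+f_{2}} .
\]
For a light admixture $f_{1}\simeq(\mu^{2}-1)/\beta$ in a heavy background, $\kappa$ grows without bound with $\beta$ at any fixed $\mu>1$, and so it passes through $\mathcal K$.

\section{Conclusion}

The collapse predicted in Ref.~\cite{Lashkin} has been proved for all vortex fields with $H<0$, with the time bound (\ref{res1}), and for dipole and multipole fields under conditions (\ref{res2}). The latter give the exact threshold for each order of rotational symmetry. The derivation of Eqs.~(\ref{res1}) and (\ref{res2}) used only that $W$ is quartic and invariant under rotations and phase shifts, so it applies equally to the static 2D equations for Langmuir, upper-hybrid and lower-hybrid waves. In arbitrary geometry, by contrast, $H<0$ is not a sufficient condition for collapse valid for all plasma parameters.

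Several questions are not settled here.

1) The set $\mathcal K$ has not been located explicitly, and the stability of the moving solitons has not been studied. Whether $H<0$ suffices without symmetry for a given mixture, or for Langmuir waves, remains open. The answer does depend on the coefficients. In the minority limit $f_{2}\to0$ one has $\mu=\kappa=1$ and $W=|\psi_{x}+i\psi_{y}|^{4}$. Then $\psi_{x}+i\psi_{y}$ obeys the scalar cubic NLS equation, for which $H<0$ does suffice \cite{XLiu}.

2) For fixed $n$ we do not know whether the upper bound on $N$ in Eq.~(\ref{res2}) can be removed. Fragmentation into $n$ receding solitons with $H<0$ is a possible obstruction.

3) All results refer to the static envelope model. Ion inertia in the slow motion, second harmonics and damping, which matter at the last stage of a physical collapse, are not included.

\appendix*
\section{}

We show that $L_{3}$ has no kernel, by a standard energy argument of the kind used in Ref.~\cite{KT}. The minimizing property of $R$ makes $L_{3}$ nonnegative on functions orthogonal to $R^{3}$, while $L_{3}R=-2R^{3}$. So $L_{3}$ has exactly one negative eigenvalue. By the Sturm theorem, a zero mode $\phi$ would change sign exactly once, say from positive to negative.

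Put $u=r^{1/3}R$ and $p=r^{1/3}\phi$, and let a dot denote $d/d\tau=r^{1/3}d/dr$. Then
\[
\ddot u=Vu-u^{3},\qquad\ddot p=Vp-3u^{2}p,\qquad V=r^{2/3}+\tfrac89r^{-4/3}.
\]
Both $u$ and $p$ are $O(r^{4/3})$ at the origin and decay exponentially, so all boundary terms below vanish.

The function $\mathcal E=\dot u^{2}/2-Vu^{2}/2+u^{4}/4$ satisfies $\dot{\mathcal E}=-\dot Vu^{2}/2$. Since $V$ first decreases and then increases, $\mathcal E>0$. For $z=p/u$ we have $d(u^{2}\dot z)/d\tau=-2u^{3}p$, which is first negative and then positive, so $\dot z<0$. Finally,
\[
\frac{d}{d\tau}(\dot u\dot p-Vup+u^{3}p)=-\dot Vup=2z\dot{\mathcal E}.
\]
Integration gives $0=\int z\dot{\mathcal E}\,d\tau=-\int\dot z\,\mathcal E\,d\tau>0$, a contradiction.

\end{document}
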